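\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\def\C{{\mathbf{C}}}
\def\Z{{\mathbf{Z}}}
\def\bC{{\mathbf{\overline{C}}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\gap{\par\vspace{.1in}}
\title{The least growth of meromorphic functions\\
with prescribed singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For every finite set $S$ of at least three points, we find the best
constant in the estimate
$$T(r,f)\geq c(S)\log^2r-O(\log r)$$
for transcendental meromorphic functions with critical values in $S$,
and we show that it is attained. For four points,
$c(S)=1/(2\pi\Im\tau)$, where $\tau$ is the reduced period ratio of the
torus branched over $S$. For four or more points,
$\exp(1/(2c(S)))$ equals $16$ times the largest modulus of a
cross-ratio of $S$, up to an error bounded by an absolute constant.
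\end{abstract}

Critical and asymptotic values of a meromorphic function are together
called its {\em singular values}. We ask how slowly the Nevanlinna
characteristic $T(r,f)$ can grow when these values are confined to a
given finite set $S\subset\bC$. Throughout, $f$ is a transcendental
meromorphic function in $\C$, and $S$ has $q\geq3$ points.

Langley \cite{L1,L3} showed that $\liminf T(r,f)/\log^2r$ is positive
for every such $f$. In \cite{L2} he showed that it exceeds an absolute
positive constant if $q=3$, but can be arbitrarily small if $q=4$.
Eremenko \cite{E} proved that the best constant for $q=3$ is
$\sqrt3/(2\pi)$. For $q\geq4$ the best constant depends on the
position of the points, and as far as I know it has not been
determined for any such set. Here we treat all $S$.

A non-constant elliptic function $h$ will be considered together with
a lattice of periods, not necessarily the full one. This lattice is
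similar to $\Z+\tau\Z$ with a {\em reduced} $\tau$, that is,
$\Im\tau>0$, $|\Re\tau|\leq1/2$ and $|\tau|\geq1$. Let $n$ be the order
of $h$ with respect to the lattice, and let $E(S)$ be the class of
elliptic functions with critical values in $S$. We put
\begin{equation}\label{def}
\kappa(h)=\frac{n}{4\pi\Im\tau},\qquad
c(S)=\inf_{h\in E(S)}\kappa(h).
\end{equation}
Up to affine changes of the variable, $E(S)$ contains only finitely
many functions of order at most $N$, because each is determined by its
monodromy. For $N\geq3$, let $c_N(S)$ be the least value of $\kappa$
among them.
\gap

\noindent
{\bf Theorem 1} {\em If all critical values of $f$ belong to $S$, then
\begin{equation}\label{lower}
T(r,f)\geq c(S)\log^2r-O(\log r),\quad r\to\infty.
\end{equation}
There is a transcendental meromorphic function $f_0$ with all singular
values in $S$ such that
\begin{equation}\label{extr}
T(r,f_0)=c(S)\log^2r+O(\log r),\quad r\to\infty.
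\end{equation}
Moreover, $c(S)=c_N(S)+O(1/N)$ as $N\to\infty$.}
\gap

The next two theorems evaluate the constant. For a set $Q$ of four
points, let $P_Q$ be an elliptic function of order two whose set of
critical values is $Q$. Let $\tau$ be its reduced period ratio, and put
$$m(Q)=\pi\Im\tau.$$

\noindent
{\bf Theorem 2} {\em If $q=3$, then $c(S)=\sqrt3/(2\pi)$.
If $q=4$, then $c(S)=1/(2m(S))$.}
\gap

Thus the case $q=3$ of Theorem 1 is Eremenko's theorem. For $q\geq4$ let
$$\chi(S)=\max\left|\frac{(v_1-v_3)(v_2-v_4)}{(v_1-v_2)(v_3-v_4)}\right|,$$
where the maximum is over distinct $v_1,\ldots,v_4\in S$.
\gap

\noindent
{\bf Theorem 3} {\em Let $q\geq5$, and let $m_1\geq m_2\geq\ldots$ be the
numbers $m(Q)$ for all four-point subsets $Q\subset S$, listed with
repetitions. Then
\begin{equation}\label{main}
m_1\leq\frac1{2c(S)}\leq\max\{m_1,\;m_2+Ce^{-m_1}\},
\end{equation}
where $C$ is an absolute constant. For all $S$ with $q\geq4$,
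\begin{equation}\label{chi}
c(S)=\frac{1}{2\log\bigl(16\chi(S)+O(1)\bigr)},
\end{equation}
where $O(1)$ is bounded by an absolute constant, independent of $q$.}
\gap

\noindent
{\bf Remarks}
\gap

1. By (\ref{main}), the exact formula
\begin{equation}\label{four}
c(S)=\min\{c(Q):Q\subset S\mbox{ has four points}\}=1/(2m_1)
\end{equation}
holds whenever $m_1-m_2\geq Ce^{-m_1}$. It is natural to expect
(\ref{four}) for all $S$, but this is false. The examples at the end
show that it fails for the vertices of a regular pentagon, and that
the order $e^{-m_1}$ of the correction in (\ref{main}) is best possible.
When $q\geq5$ and $m_1-m_2<Ce^{-m_1}$, we have (\ref{def}) and
(\ref{main}), but no closed expression for $c(S)$. We do not compute
$C$, and we do not decide whether the infimum in (\ref{def}) is always
a minimum.
\gap

2. If $f$ has finitely many critical values and at least one
asymptotic value, then $\liminf T(r,f)/\sqrt r>0$. This is contained in
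\cite[Remarks 1 and 2]{E}, and depends on \cite{BE,H}. So it is enough
to prove (\ref{lower}) for $f$ without asymptotic values.
\gap

3. Let $g$ be such an $f$ with critical values in $S$, or a function of
$E(S)$. Let $U$ be a Jordan region with at most one point of $S$ inside
and none on the boundary. Then every component $V$ of $g^{-1}(U)$ is a
relatively compact Jordan region, and $g:V\to U$ is conformally
equivalent to a map $\zeta\mapsto\zeta^k$ of the unit disc. For an
elliptic function this holds in the plane, on the torus, and on any
intermediate cylinder. Hence {\em the image under $h\in E(S)$ of a
non-contractible closed curve on the torus has diameter at least half
of the least distance between points of $S$.} Here and below we use the
chordal distance $[u,v]=|u-v|(1+|u|^2)^{-1/2}(1+|v|^2)^{-1/2}$.
\gap

4. Let $\sigma$ be a probability measure on $\bC$, and let
$A_\sigma(r)$ be the mass of $f^*\sigma$ in $|z|\leq r$. Averaging the
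First Fundamental Theorem gives \cite[VI, \S4]{Nev}
\begin{equation}\label{fft}
\int_0^xA_\sigma(e^t)\,dt\leq T(e^x,f)+O(1).
\end{equation}
Equality holds if $\sigma$ is the normalized spherical area.
\gap

5. Let $R$ be a rational function of degree $d$ with critical values in
$S$, and let $Q\subset R^{-1}(S)$ consist of four points. Then
$R\circ P_Q\in E(S)$, so
\begin{equation}\label{comp}
c(S)\leq\kappa(R\circ P_Q)=\frac{d}{2m(Q)}.
\end{equation}
\gap

{\em Proof of Theorem 1}.
\gap

We work on the cylinder $\C/2\pi i\Z$. Let $\gamma_t$ be the circle
$\Re z=t$, and $B(t,t')$ the band $t\leq\Re z\leq t'$. A function
$h\in E(S)$ is normalized so that $2\pi i$ is a shortest period in its
lattice. The lattice then has a second generator with real part $L>0$,
and
\begin{equation}\label{nL}
\kappa(h)=n/(2L).
\end{equation}
Let $g$ be either such an $h$, or $f(e^z)$, where $f$ has critical values
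in $S$ and no asymptotic values. In this proof $c=c(S)$, and the
constants $C,C',C_0$ depend only on $S$.

We use a net, as in \cite{E}. Fix a smooth Jordan curve $\Gamma$ through
the points of $S$, and color its two complementary regions black and
white. The closures of the components of their preimages are called
{\em tiles}. Each tile is mapped homeomorphically. It has $q$
{\em vertices} over $S$ and $q$ {\em edges} over the arcs of $\Gamma$
between consecutive points of $S$.

Divide each of these arcs into two closed halves. For a half $e$ with
endpoint $v\in S$, choose a Jordan region $U_e\supset e$ with analytic
boundary whose closure contains no other point of $S$. Let $\sigma$ be
the mean of the $2q$ harmonic measures of the regions $U_e$ at the
corresponding points $v$. Put
$$\nu(t,t')=g^*\sigma\bigl(B(t,t')\bigr).$$
If $g(z)=f(e^z)$, we only consider $t\geq t_0$. Here $t_0$ is so large
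that the tiles of $f$, and the closures of the components of
$f^{-1}(U_e)$, which contain the origin lie in $|z|<e^{t_0}$.
\gap

\noindent
{\bf Lemma 1} {\em The number $b(t)$ of edges meeting $\gamma_t$
satisfies $b(t)\leq C\nu(t-a,t+a)$, where $a$ is an absolute constant.}
\gap

{\em Proof}. Fix a half $e$ and a component $V$ of $g^{-1}(U_e)$ which
meets $\gamma_t$. Let $\phi$ map $U_e$ conformally onto the unit disc,
with $\phi(v)=0$. Let $\psi$ map the unit disc conformally onto $V$, with
$\phi\circ g\circ\psi(\zeta)=\zeta^k$. Let $Y$ be the subset of the unit
circle which corresponds to $\partial V\cap B(t-a,t+a)$, let $|Y|$ be
its length, and let $u$ be its harmonic measure in the disc.

The region $V$ lifts homeomorphically to a simply connected plane region,
all points of which are within distance $2\pi$ of its boundary. By
Beurling's projection theorem \cite[Ch.~III]{GM}, the harmonic measure
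at a point $z$ of the part of this boundary at distance more than $a$
from $z$ is $O(a^{-1/2})$. So we can fix $a$ such that $u\geq1/2$ on
$\psi^{-1}(\gamma_t)$.

The smooth arc $\phi(e)$ starts at $0$, lies in a disc $|w|\leq\rho<1$,
and carries a bounded branch of the argument. Its $k$ lifts under
$\zeta^k$ therefore lie in the sectors
$$|\zeta|\leq\rho^{1/k},\quad|\arg\zeta-2\pi j/k|\leq C/k,
\qquad j=1,\ldots,k.$$
In these sectors $1-|\zeta|\geq(1-\rho)/k$. Thus
$|\zeta-e^{i\theta}|\leq C'(1-|\zeta|)$ whenever $\zeta$ is in the $j$-th
sector and $|\theta-2\pi j/k|\leq\pi/k$. If the $j$-th lift meets
$\psi^{-1}(\gamma_t)$, then the non-tangential maximal function $u^*$,
with aperture $C'$, is at least $1/2$ on this whole arc of length
$2\pi/k$. By the Hardy--Littlewood maximal theorem \cite[Ch.~I]{GM},
$|\{u^*\geq1/2\}|\leq C|Y|$. So at most $Ck|Y|$ lifts of $e$ in $V$ meet
$\gamma_t$.

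The pull-back of the harmonic measure of $U_e$ gives mass
$k|Y|/(2\pi)$ to $\partial V\cap B(t-a,t+a)$. It remains to sum over $V$
and $e$.\hfill$\Box$
\gap

\noindent
{\bf Lemma 2} {\em For $t<t'$ there are a rational function $R$ with
critical values in $S$, and a conformal embedding $\iota$ of a
neighborhood of $B(t,t')$ in $\bC$, such that $g=R\circ\iota$ and
$$\deg R\leq\nu(t,t')+C\bigl(b(t)+b(t')\bigr).$$
Moreover, $m(Q)\geq t'-t$ for some four-point set $Q\subset R^{-1}(S)$.}
\gap

{\em Proof}. Put $B=B(t,t')$ and $b=b(t)+b(t')$. Take all tiles which meet
$B$, and glue them along their common edges only. This gives a compact
connected bordered surface $X$. Its interior is a region of the
cylinder containing $B$, so $X$ has genus zero. It has boundary curves
on both sides of $B$. At most $2b$ of its tiles are not contained in
$B$, and all boundary edges belong to these tiles. So there are at most
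$2qb$ boundary edges.

To each boundary edge which belongs to a white tile, attach a new black
tile along this edge alone. Now every boundary edge belongs to a black
tile. Hence each boundary curve is mapped monotonically around
$\Gamma$, say $k$ times. Cut it at its $k$ vertices over a fixed point
of $S$, and attach a white tile along each of the $k$ resulting arcs.
This identifies the $k$ vertices. Topologically, we have attached a disc
and collapsed $k$ of its radii to one point. After all boundary curves
are treated in this way, we obtain a sphere. At most $2qb$ tiles of
each color have been added.

The map of this sphere to $\bC$ is a covering ramified only over $S$.
Pulling back the conformal structure, we obtain $R$ and $\iota$. The
degree of $R$ is the total mass of $R^*\sigma$, and each tile has mass at
most $1$. Thus $\deg R\leq\nu(t,t')+(2+4q)b$.

Each of the two components of $\bC\setminus\iota(B)$ contains an added
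white tile. Form $Q$ from two vertices in each component. The preimage
of $\iota(B)$ in the torus of $P_Q$ consists of two disjoint
non-contractible rings, each of modulus $(t'-t)/(2\pi)$. In the flat
metric with shortest period $1$, the area of such a ring is at least its
modulus, while the torus has area $m(Q)/\pi$. So $m(Q)\geq t'-t$.
\hfill$\Box$
\gap

The two lemmas and (\ref{comp}) give
\begin{equation}\label{key}
2c(t'-t)\leq\deg R\leq
\nu(t,t')+C_0\bigl(\nu(t-a,t+a)+\nu(t'-a,t'+a)\bigr).
\end{equation}

To prove (\ref{lower}), fix the left end of the band and put
$y(t)=A_\sigma(e^t)$. For almost all large $t$ we obtain
$$2ct\leq y(t)+C_0\bigl(y(t+a)-y(t-a)\bigr)+O(1).$$
As $y$ is non-decreasing, integration gives
$$cx^2-O(x)\leq\int_0^xy(t)\,dt+2aC_0\,y(x+a)
\leq\int_0^{x+a+2aC_0}y(t)\,dt.$$
Now (\ref{lower}) follows from (\ref{fft}).

Next let $g=h\in E(S)$, $\kappa=\kappa(h)$ and $t'=t+x$. By (\ref{nL}),
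the mean of the right side of (\ref{key}) over $0\leq t\leq L$ is
$2\kappa(x+4aC_0)$. So for some $t$ the function $R\circ P_Q$ has order
at most $4\kappa(x+4aC_0)$, and
$\kappa(R\circ P_Q)\leq\kappa(1+4aC_0/x)$. For large $N$, choose $h$ with
$\kappa\leq c+1/N$, and take $x=N/(4c+4)-4aC_0$. This gives
$c\leq c_N(S)\leq c+O(1/N)$.

It remains to construct $f_0$. Choose $h_j\in E(S)$ with
$\kappa(h_j)\to c$. Let $A_j(t)$ be the normalized spherical area of
$h_j(B(0,t))$, counted with multiplicity. The function
$A_j(t)-2\kappa(h_j)t$ is periodic. We translate $h_j$ so that its
maximum is at $0$. Then
\begin{equation}\label{area}
A_j(t)\leq2\kappa(h_j)t,\quad t\geq0.
\end{equation}

The sequence $(h_j)$ is normal in $\Re z>0$. Otherwise, by Zalcman's
lemma \cite{Za}, a subsequence of $h_j(z_j+\epsilon_j\zeta)$ converges
to a non-constant function meromorphic in $\C$, where
$\epsilon_j\to0$ and $z_j$ tends to a point of $\Re z>0$. By
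(\ref{area}) this limit has finite area, so it is rational. It maps a
large circle into a small disc $U$ of the kind considered in Remark~3,
and it takes values outside $\overline U$ inside this circle. The same
is then true of $h_j(z_j+\epsilon_j\zeta)$ for large $j$. This is
impossible, since the components of $h_j^{-1}(U)$ are simply connected.

So we may assume that $h_j\to H$ on the half-cylinder $\Re z>0$. By
Remark~3, the diameters of the curves $H(\gamma_t)$ are bounded away
from zero. By Hurwitz's theorem, the critical values of $H$ belong to
$S$. By (\ref{area}), the normalized area covered by $H$ on
$0<\Re z<t$ is at most $2ct$.

Choose $t_1>0$ such that $H$ has no critical points on $\gamma_{t_1}$.
For large $j$ we have $H=h_j\circ\omega$ in a neighborhood of
$\gamma_{t_1}$, where $\omega$ is a conformal map close to the identity.
Fix such a $j$, and apply Lemma~2 to $h_j$ and $B(t_1-1,t_1+1)$. The
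curve $\iota(\omega(\gamma_{t_1}))$ divides the sphere into two discs.
Take the one which corresponds to smaller $\Re z$, and glue it to the
half-cylinder $\Re z\geq t_1$ by means of $\iota\circ\omega$.

The resulting surface is simply connected, and its end is a punctured
disc. So it is conformally the plane, with a coordinate whose modulus
is comparable to $e^{\Re z}$ near infinity. The functions $R$ and $H$
together define a meromorphic function $f_0$ on it, with critical values
in $S$. It has no limit at infinity, so it is transcendental. The area
estimate gives $T(r,f_0)\leq c\log^2r+O(\log r)$. By Remark~2, $f_0$ has
no asymptotic values, and (\ref{lower}) gives (\ref{extr}).
\hfill$\Box$
\gap

{\em Proof of Theorem 2}.
\gap

We follow Eremenko's method \cite{E} of pulling back a flat metric. The
two metrics used here, and their coverings by tori, are also familiar
in systolic geometry; see \cite{JS}.

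If $q=4$, let $k=2$ and let $\tau$ be the reduced period ratio of $P_S$.
If $q=3$, let $k=3$ and $\tau=e^{\pi i/3}$. Let $G$ be the group generated
by the translations in $\Z+\tau\Z$ and the rotation
$z\mapsto e^{2\pi i/k}z$. There is a quotient map
$P:\C\to\C/G=\bC$ which sends the centers of rotations onto $S$. It is an
elliptic function of order $k$. The least distance between centers is
$\varrho=1/|1-e^{2\pi i/k}|\geq1/2$. The Euclidean metric descends to a
metric on $\bC$ of area $\Im\tau/k$.

We claim that a closed curve in $\bC\setminus S$ of length less than $1$
can be deformed in $\bC\setminus S$ into an arbitrarily small
neighborhood of a point. Lift the curve to a path from $z_0$ to
$\alpha(z_0)$, where $\alpha\in G$. If $\alpha$ is a translation, it is
the identity. Then the convex hull of the lift has diameter less than
$1/2$, and contains at most one center. We shrink the lift by
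homotheties towards this center, or towards $z_0$ if there is none. If
$\alpha$ is a rotation about $p$, every point $z$ of the lift is joined
to $\alpha(z)$ by a path of length less than $1$, so $|z-p|<\varrho$. We
then use homotheties towards $p$, which commute with $\alpha$. The claim
follows.

Let $h\in E(S)$ have order $n$ and lattice $\Z+\tau'\Z$, with $\tau'$
reduced. Almost every horizontal circle of its torus avoids
$h^{-1}(S)$. The image of such a circle has length at least $1$, for
otherwise we could lift the deformation and contract the circle in the
torus. The Schwarz inequality and integration give
$n\Im\tau/k\geq\Im\tau'$. Hence
$\kappa(h)\geq k/(4\pi\Im\tau)=\kappa(P)$, and
$c(S)=k/(4\pi\Im\tau)$.\hfill$\Box$
\gap

{\em Proof of Theorem 3}.
\gap

The left inequality in (\ref{main}) is (\ref{comp}) with $R(z)=z$. For
reduced $\tau$, the modular function omits $0,1,\infty$ and satisfies
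$\lambda(\tau)=16e^{\pi i\tau}+O(e^{-2\pi\Im\tau})$; see \cite{Ak}.
The cross-ratios of $Q$ are, up to sign, $\lambda$, $1-\lambda$,
$\lambda/(\lambda-1)$ and their reciprocals. Therefore
\begin{equation}\label{mchi}
e^{m(Q)}=16\chi(Q)+O(1).
\end{equation}
So (\ref{chi}) follows from (\ref{main}) and Theorem~2.

Put $m=m_1$ and $\delta=e^{-m/2}$, and let $h\in E(S)$ be normalized as
in (\ref{nL}). We have to prove that
\begin{equation}\label{goal}
L\leq n\max\{m,\;m_2+C\delta^2\}.
\end{equation}
From now on, constants are absolute unless the contrary is stated.
\gap

{\em Normalization of $S$.} Put $\chi=\chi(S)\geq1$. For all points
$v_1\neq v_2$ and $v_3\neq v_4$ of $S$,
\begin{equation}\label{cr}
[v_1,v_3][v_2,v_4]\leq\chi\,[v_1,v_2][v_3,v_4].
\end{equation}
Suppose that $\chi\geq100$. By a fractional-linear map, move an extremal
quadruple so that $v_1=0$, $v_2=\chi^{-1/2}$ and $v_3=\infty$. Then
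$|v_4-v_2|=\chi^{1/2}$, so both $[v_1,v_2]$ and $[v_3,v_4]$ are at most
$2\chi^{-1/2}$. If $u\neq v$ are points of $S$ with $[u,v]\leq1/10$, then
both are at distance at least $1/2$ from one of the pairs
$\{v_1,v_2\}$, $\{v_3,v_4\}$. So (\ref{cr}) gives
$[u,v]\geq\chi^{-1/2}/8$. If $\chi<100$, move three points of $S$ to
$0,1,\infty$. Then such $u,v$ are at distance at least $1/4$ from two of
these points, and $[u,v]\geq1/1600$.

By (\ref{mchi}), $\chi^{-1/2}$ is comparable to $\delta$. In view of
Remark~3, we may thus assume that
\begin{equation}\label{diam}
\operatorname{diam}h(\gamma_t)\geq\delta/C\quad\mbox{for all }t.
\end{equation}

{\em Necks.} We divide the cylinder in the manner usual in the study of
bubbling of holomorphic maps; compare \cite{PW}. Put
$h^\#=|h'|/(1+|h|^2)$, $\ell(t)=\int_{\gamma_t}h^\#|dz|$ and $\eta=1/100$.
A {\em neck} is a component of $\{t:\ell(t)<2\eta\}$ which contains a
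point where $\ell\leq\eta$. We use the same word for the band over it.

After a rotation of the sphere, $|h|\leq8\eta$ in a given neck. Indeed,
rotate so that $h$ vanishes at a point of the neck. Consider the largest
band in the neck which contains this point and in which $|h|<1$. There
the mean of $h$ over $\gamma_t$ does not depend on $t$, and the Euclidean
length of $h(\gamma_t)$ is at most $4\eta$. So $|h|\leq8\eta$ in this band,
which must therefore be the whole neck. When we work in a neck, we
always use this rotated coordinate.

In particular, necks are bounded intervals, as $h$ is not constant. If
there are no necks, then
$\pi n\geq\int_0^L\ell^2dt/(2\pi)\geq\eta^2L/(2\pi)$. So $L/n$ is bounded,
and (\ref{goal}) holds with a suitable $C$. Otherwise the necks form a
periodic and locally finite sequence $(\alpha_j,\beta_j)$, $j\in\Z$,
numbered from left to right. In the $j$-th neck choose $t_j$ with
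$\ell(t_j)\leq\eta$, and let $D_j\subset\bC$ be the disc which is
$|w|\leq8\eta$ in its coordinate.

For $t$ in the $j$-th neck, let $I(t,w)$ be the index of $h(\gamma_t)$
about $w$ in this coordinate, so that $I(t,w)=0$ outside $D_j$. Let $t'$
be in the next neck. By the argument principle, for $w$ not on the
images of the two circles, the number of solutions of $h=w$ in
$B(t,t')$ is
\begin{equation}\label{arg}
d_j+I(t',w)-I(t,w),
\end{equation}
where the integer $d_j\geq0$ does not depend on $t,t',w$. The sum of the
$d_j$ over a period is $n$.

In fact $d_j\geq1$. Otherwise the connected set $h(B(t_j,t_{j+1}))$ lies
in $D_j\cup D_{j+1}$, so $|h|\leq1/2$ in this band. Since
$\int_{\gamma_t}|h'||dz|$ is convex in $t$, we obtain $\ell\leq5\eta/4$ on
$[t_j,t_{j+1}]$. This is impossible, as the two necks are distinct.

Integrate (\ref{arg}), with $t=t_j$ and $t'=t_{j+1}$, against the
spherical area. The integral of $I(t_j,w)$ is the integral of
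$\Im(\overline w\,dw)/(2+2|w|^2)$ along $h(\gamma_{t_j})$, so its modulus
is at most $1$. Thus $B(t_j,t_{j+1})$ covers area at most $\pi d_j+2$.
Between the necks $\ell>\eta$, so the Schwarz inequality gives the first
of the estimates
\begin{equation}\label{rough}
\alpha_{j+1}-\beta_j\leq Ad_j,\qquad\beta_j-\alpha_j\leq m+A,
\end{equation}
with an absolute constant $A$. For the second, translate the neck to
$(-l,l)$, where we may assume $l\geq1$, and write
\begin{equation}\label{four2}
h(z)=\sum_{p\in\Z}a_pe^{pz},\qquad|a_p|\leq e^{-|p|l}.
\end{equation}
Then $h(\gamma_0)$ has diameter $O(e^{-l})$, and we apply (\ref{diam}).

By (\ref{rough}), $L\leq n(m+2A)$. This proves (\ref{goal}) when $m$ is
bounded by an absolute constant. So we may assume that $m$ is large.
\gap

{\em Long necks.} Let $K>0$ be a constant to be fixed below. A neck is
{\em long} if its length is at least $m-K$.
\gap

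\noindent
{\bf Lemma 3} {\em Let $m\geq m_0(K)$. A long neck $(\alpha,\beta)$
contains two critical points $z',z''$ with $z''-z'=\pi i+O(\delta)$.
Their critical values are distinct and equal to $a_0+O(\delta)$. The
number $x=\Re(z'+z'')/2$ has the following properties.

{\rm(i)} $x-\alpha\leq m/2+A'$ and $\beta-x\leq m/2+A'$.

{\rm(ii)} Let $u_0\leq u\leq m/4$ and $s=m/2-u$. Then $B(x-s,x+s)$ lies in
the neck, and for some $r$ comparable to $e^{-u}$ we have
$$r/2<|h-a_0|<2r,\quad r/2<|h'|<2r\quad\mbox{on }\gamma_{x\pm s},$$
$$I(x\pm s,w)=\pm1\quad\mbox{for }|w-a_0|\leq r/2.$$
Here $A'$ is absolute, while $u_0$ and the implied constants may depend
on $K$.}
\gap

{\em Proof}. We use (\ref{four2}), where now $e^{-l}\leq e^{K/2}\delta$. For
$t=\Re z$ with $|t|\leq l-1$,
\begin{equation}\label{jou}
h(z)=a_0+a_1e^z+a_{-1}e^{-z}+O(e^{2|t|-2l}),
\end{equation}
and this formula can be differentiated. For $|t|\leq m/8$ the error is
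$O(\delta^{3/2})$. So for $m\geq m_0(K)$, (\ref{diam}) gives
\begin{equation}\label{two}
|a_1|e^t+|a_{-1}|e^{-t}\geq2\epsilon\delta,\quad|t|\leq m/8,
\end{equation}
with an absolute $\epsilon>0$. Since $|a_{\pm1}|\leq e^{K/2}\delta$, the
first term is less than $\epsilon\delta$ at $t=-m/8$, and the second is
less than $\epsilon\delta$ at $t=m/8$. Hence the first term equals
$\epsilon\delta$ at some intermediate point. At this point (\ref{two})
gives
$$\rho:=|a_1a_{-1}|^{1/2}\geq\epsilon\delta.$$
It follows that $|a_1|$, $|a_{-1}|$ and $\rho$ are comparable to $\delta$.

Let $e^{2\zeta}=a_{-1}/a_1$ and $y=\Re\zeta$, so that $y=O(1)$. By
Rouch\'e's theorem, $h'$ has zeros $z'=\zeta+O(\delta)$ and
$z''=\zeta+\pi i+O(\delta)$. The critical values are
$a_0\pm2\sqrt{a_1a_{-1}}+O(\delta^2)$, and $x=y+O(\delta)$. Now
$$\epsilon\delta\leq\rho=|a_{\pm1}|e^{\pm y}\leq e^{\pm y-l},$$
which proves (i). For (ii), put $r=\rho e^s$. By (\ref{jou}), on
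$\gamma_{x\pm s}$ both $h-a_0$ and $\pm h'$ have the form
$a_{\pm1}e^{\pm z}\bigl(1+O(e^{-u})+O(e^{-2s})\bigr)$, and
$|a_{\pm1}e^{\pm z}|=r(1+O(\delta))$. This gives (ii) if $u_0$ and $m$ are
large.\hfill$\Box$
\gap

Fix $K=2(A+A'+1)$, so that all constants are again absolute. Let $x_j$
be the number $x$ of Lemma~3 if the $j$-th neck is long, and the midpoint
of the neck otherwise. Call the segment $[x_j,x_{j+1}]$ {\em regular} if
$d_j=1$ and both necks are long. We claim that
\begin{equation}\label{irr}
x_{j+1}-x_j\leq d_jm-1\quad\mbox{for irregular segments.}
\end{equation}
Indeed, if $d_j\geq2$, the length is at most $m+2A'+Ad_j$, and $m$ is
large. If $d_j=1$ and one of the necks is not long, the length is at
most $(m-K)/2+m/2+A'+A=m-1$.

For a regular segment, let $Q_j\subset S$ be the set of critical values
given by Lemma~3 in its two necks.
\gap

\noindent
{\bf Lemma 4} {\em Each $Q_j$ has four points. If $k$ consecutive
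segments, starting with $[x_j,x_{j+1}]$, are regular and have the same
set $Q$, then
$$x_{j+k}-x_j\leq k\,m(Q)+C_1\delta^2,$$
where $C_1$ is an absolute constant, independent of $k$.}
\gap

{\em Proof}. First consider one regular segment. Apply Lemma~3(ii) with
$u=u_0$ to its two necks. Their discs $|w-a_0|\leq r/2$ are disjoint,
since by (\ref{arg}) a common point would have $-1$ preimages in
$B(x_j+s,x_{j+1}-s)$. So the distance between the two centers is
bounded below. We can therefore fix an absolute $u\geq u_0$ so large
that the distance between the two discs $|w-a_0|\leq2r$ is bounded below.
We keep this $u$, and $s=m/2-u$. In particular, $Q_j$ has four points.

By (\ref{arg}), $h$ omits $Q_j$ in $B(x_j+s,x_{j+1}-s)$. In
$B(x_j-s,x_j+s)$ we have $|h-a_0|<2r$ by the maximum principle, so $h$
omits the two critical values of the other neck. It takes each of the
two critical values of this neck exactly twice, counting multiplicity,
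and hence only at $z'$ or $z''$. The same holds in
$B(x_{j+1}-s,x_{j+1}+s)$.

For our $k$ segments, we conclude that $h^{-1}(Q)$ meets the band
$W=B(x_j-s,x_{j+k}+s)$ in exactly $2k+2$ points, and all of them are
critical. Rotate the sphere so that $\infty\notin Q$. Then
$$\Psi=(h')^2\prod_{v\in Q}\frac{\sqrt{1+|v|^2}}{h-v}$$
is holomorphic in $W$, and $|\Psi|=(h^\#)^2/\prod_{v\in Q}[h,v]$.

By Lemma~3(ii), $|\Psi|$ is bounded above on $\partial W$ and bounded
below on $\gamma_{x_j+s}$. The Fourier expansion gives
$\Psi=\Psi_0+O(e^{-D})$, where $\Psi_0$ is a constant and $D$ is the
distance to $\partial W$. On $\gamma_{x_j+s}$ we have $D\geq2s$, so
$|\Psi_0|$ is bounded below. Remove bands of fixed width from the two ends
of $W$, so that $|\Psi/\Psi_0-1|<1/2$ in what remains. There $\sqrt\Psi$
is single-valued. Divide it by its mean over the circles $\gamma_t$, and
integrate. We obtain a function
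$$F(z)=z+\sum_{p\neq0}F_pe^{pz}$$
whose derivative is bounded and has no zeros. Since $s=m/2-O(1)$,
Cauchy's estimates give
\begin{equation}\label{coef}
|F_pe^{pz}|\leq(C\delta)^{|p|}\quad\mbox{in}\quad W'=B(x_j-2,x_{j+k}+2).
\end{equation}

We have $(dh/dF)^2=\mathrm{const}\prod_{v\in Q}(h-v)$. Therefore
$h=P\circ F$, where $P$ is an elliptic function of order two with
critical values $Q$. Its lattice $\Lambda$ contains $2\pi i$, because
$F(z+2\pi i)=F(z)+2\pi i$. The set $P^{-1}(Q)$ is a translate of
$\Lambda/2$. It lies on equally spaced vertical lines, each of which
carries at least two of its points that are distinct modulo $2\pi i$.

The spacing $\Delta$ of these lines is at most $m(Q)$. Indeed, let
$i\theta$ generate the imaginary periods, $0<\theta\leq2\pi$. The area of
$\C/\Lambda$ is $2\theta\Delta$. It is also at most $\theta^2m(Q)/\pi$,
since the shortest period has modulus at most $\theta$.

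By (\ref{coef}) and Rouch\'e's theorem, $F(W')$ contains
$B(x_j-1,x_{j+k}+1)$. As $W'$ contains only $2k+2$ points of $h^{-1}(Q)$,
at most $k+1$ of our lines lie in $B(x_j-1,x_{j+k}+1)$. The $F$-images of
all $2k+2$ points lie on these lines, so their real parts differ by at
most $k\,m(Q)$.

Finally, let $z',z''$ be the critical points in one of the necks. Since
$z''-z'=\pi i+O(\delta)$, we have
$e^{\pm z'}+e^{\pm z''}=O(\delta)e^{\pm z'}$. So (\ref{coef}) gives
$$\tfrac12\Re\bigl(F(z')+F(z'')\bigr)=\tfrac12\Re(z'+z'')+O(\delta^2).$$
Applying this to the first and the last neck, we obtain the lemma.
\hfill$\Box$
\gap

Now we prove (\ref{goal}). Fix $Q^*\subset S$ with $m(Q^*)=m$. Every other
quadruple has $m(Q)\leq m_2$. Take consecutive segments of total length
$NL$, where $N$ is a positive integer. Group the regular ones into
maximal runs with the same set $Q$. By Lemma~4, each run gives one error
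term $C_1\delta^2$.

If $Q\neq Q^*$, we assign this term to the first segment of the run. If
$Q=Q^*$, we assign it to the segment that follows the run. At most one
term is left unassigned. A regular segment with $Q=Q^*$ receives nothing
and contributes $m$. Any other regular segment contributes at most
$m_2+2C_1\delta^2$. By (\ref{irr}), an irregular segment contributes at
most $d_jm-1+C_1\delta^2\leq d_jm$. Hence
$$NL\leq Nn\max\{m,\;m_2+2C_1\delta^2\}+C_1\delta^2,$$
and we let $N\to\infty$.\hfill$\Box$
\gap

\noindent
{\bf Examples}
\gap

For $q=4$ an extremal function is explicit. Normalize $P_S$ so that it
is even and $2\pi i$ is a shortest period, and define $f_0$ by
$f_0(\cosh z)=P_S(z)$. Its critical values lie in $S$, and it satisfies
(\ref{extr}) by (\ref{nL}). Functions of this kind go back to Bank and
Kaufman \cite{BK}.
\gap

We now prove the assertions of Remark~1. For a set $Q$ of four points
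$v_1,\ldots,v_4$ in cyclic order on the extended real line, put
$$\lambda=\frac{(v_2-v_1)(v_4-v_3)}{(v_3-v_1)(v_4-v_2)}\in(0,1),\qquad
\lambda^*=\min\{\lambda,1-\lambda\}.$$
Then $m(Q)=M(\lambda^*)$, where $M(\lambda)=\pi\Im\tau$ for the purely
imaginary $\tau$ at which the modular function equals $\lambda$. The
function $M$ is strictly decreasing, and
$M(\lambda)=\log(16/\lambda)+O(\lambda)$ as $\lambda\to0$. Landen's
transformation \cite{Ak} gives $M(\tanh^2(a/2))=2M(1-e^{-2a})$.

For $a>0$ and $b\geq0$, let
$$S=\{0,\;\infty,\;e^{\pm2b},\;e^{\pm2(a+b)}\}.$$
Apply (\ref{comp}) with $R(z)=z^2$ and
$Q=\{-e^{-b},-e^{-a-b},e^b,e^{a+b}\}$. As
$\cosh b\cosh(a+b)>\cosh^2(a/2)$, we obtain
\begin{equation}\label{ex}
\frac1{2c(S)}\geq\frac12
M\left(\frac{\sinh^2(a/2)}{\cosh b\,\cosh(a+b)}\right)>M(1-e^{-2a}).
\end{equation}

First let $b=0$ and $p=e^{2a}\leq(1+\sqrt5)/2$, so that
$S=\{0,1/p,1,p,\infty\}$. For each quadruple in $S$, one of $\lambda$ and
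$1-\lambda$ equals $1-1/p$, $1/p^2$ or $1/(p+1)$. The least value of
$\lambda^*$ is therefore $1-1/p$, and the right side of (\ref{ex}) is
$m_1$. So (\ref{four}) fails for these five-point sets. For
$p=(1+\sqrt5)/2$, the map $z\mapsto1/(p-z)$ permutes $S$ cyclically, and
$S$ is equivalent to the set of vertices of a regular pentagon.

Next let $b=\sqrt a/4$ and $a\to0$. Two quadruples in $S$ have
$\lambda^*=1-e^{-2a}\sim2a$. The quadruple $S\setminus\{0,\infty\}$ has
$\lambda^*=\sinh^2a/\sinh^2(a+2b)\sim4a$. For all the others, $\lambda^*$
is comparable to $\sqrt a$. Thus $m_1=m_2=M(1-e^{-2a})$ for small $a$, and
$e^{-m_1}\sim a/8$. Now (\ref{ex}) gives
$$\frac1{2c(S)}-m_1\geq
\frac12\log\frac{\cosh b\,\cosh(a+b)}{\cosh^2(a/2)}+O(a^2)
=\left(\frac14+o(1)\right)e^{-m_1}.$$
So $Ce^{-m_1}$ in (\ref{main}) cannot be replaced by $o(e^{-m_1})$.

\begin{thebibliography}{99}
\bibitem{Ak} N.I. Akhiezer, {\em Elements of the theory of elliptic
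functions,} Amer. Math. Soc., Providence, RI, 1990.
\bibitem{BK} S. Bank and R. Kaufman, On meromorphic solutions of
first-order differential equations, {\em Comment. Math. Helv.,} 51 (1976)
289--299.
\bibitem{BE} W. Bergweiler and A. Eremenko, On the singularities of the
inverse to a meromorphic function of finite order, {\em Rev. Mat.
Iberoamericana,} 11 (1995) 355--373.
\bibitem{E} A. Eremenko, Transcendental meromorphic functions with three
singular values, {\em Illinois J. Math.,} 48 (2004) 701--709.
\bibitem{GM} J. Garnett and D. Marshall, {\em Harmonic measure,}
Cambridge Univ. Press, Cambridge, 2005.
\bibitem{H} J.D. Hinchliffe, The Bergweiler--Eremenko theorem for finite
lower order, {\em Results Math.,} 43 (2003) 121--128.
\bibitem{JS} A. Jabbour and S. Sabourau, Sharp upper bounds on the length
of the shortest closed geodesic on complete punctured spheres of finite
area, arXiv:2009.10144.
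\bibitem{L1} J.K. Langley, On the multiple points of certain meromorphic
functions, {\em Proc. Amer. Math. Soc.,} 123 (1995) 1787--1795.
\bibitem{L3} J.K. Langley, On differential polynomials, fixpoints and
critical values of meromorphic functions, {\em Results Math.,} 35 (1999)
284--309.
\bibitem{L2} J.K. Langley, Critical values of slowly growing meromorphic
functions, {\em Comput. Methods Funct. Theory,} 2 (2002) 537--547.
\bibitem{Nev} R. Nevanlinna, {\em Eindeutige analytische Funktionen,}
Springer, Berlin, 1953.
\bibitem{PW} T. Parker and J. Wolfson, Pseudo-holomorphic maps and bubble
trees, {\em J. Geom. Anal.,} 3 (1993) 63--98.
\bibitem{Za} L. Zalcman, A heuristic principle in complex function
theory, {\em Amer. Math. Monthly,} 82 (1975) 813--817.
\end{thebibliography}
\end{document}
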